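# Range of correlations and growth of the second moments in the nonequilibrium critical relaxation of the two-dimensional Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonequilibrium relaxation method extracts the dynamic exponent from second moments whose growth laws are assumed. We prove bounds on these moments for the critical square-lattice Ising model with Metropolis dynamics, in terms of the exponent $z$ of the mixing time of finite boxes. After a fully ordered start, correlations at time $t$ are smaller than every power of $t$ beyond the distance $t^{1-1/z+o(1)}$. The exponents obtained from the second moment of the order parameter satisfy $z/(z-1)\le z_{\rm ordered}\le z$ and $z_{\rm mixed}\le z$. The energy variance per site after an ordered start is at least $[16/(\pi z^2)-o(1)]\ln t$. This excludes the fitted law $(\ln t)^{0.80}$ at long times, and the constant is $2/z\approx0.92$ times the value predicted by scaling. Equality of the estimators with $z$ is not proved.

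## I. Introduction

In the nonequilibrium relaxation (NER) method, critical exponents are read from the evolution of a large system brought suddenly to its critical temperature [1]. Nam, Kim and Lee [2] calibrated the method on the square-lattice Potts model. For $q=2$ they fitted the normalized second moment of the order parameter to $t^{2/z}$. They found $z_{\rm ordered}=2.1545(52)$ from an ordered start, and $z_{\rm mixed}=2.1668(19)$ with the mixed initial conditions of Ref. [3]. They described the second moment of the energy by $(\ln t)^{0.80}$. Identifying the fitted exponents with $z$ relies on Suzuki's scaling form [4], which presumes that correlations at time $t$ extend only to the distance $t^{1/z}$.

Earlier rigorous work mostly concerns relaxation times. Lubetzky and Sly [5] proved polynomial mixing under arbitrary boundary conditions, and Masaoka, Soejima and Watanabe [6] proved $z\ge2$ on the torus. The numerical value is $z=2.1667(5)$ [7]. For the range of correlations during the relaxation, the only published bound we know is the linear light cone [8], which gives $z_{\rm ordered}\ge1$.

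Here we reduce that range from $t$ to $t^{1-1/z+o(1)}$, about $t^{0.54}$. We deduce a two-sided bound on $z_{\rm ordered}$, which places it between $1.857$ and $2.167$ for the numerical value of $z$. We also prove that the energy variance grows at least logarithmically, with an explicit constant. No scaling hypothesis is used.

Two known ideas enter. A monotone dynamics started from the top state has an increasing density, as used by Peres and Winkler [9]. The Chebyshev expansion of Carne and Varopoulos [10] gives diffusive bounds in equilibrium, and related polynomial arguments appear in Refs. [6,11]. We use the first idea to carry the second out of equilibrium, over a sequence of short time steps.

## II. Model and method

The $q=2$ Potts model is the Ising model with spins $\sigma_x=\pm1$ on $\mathbb Z^2$. We take $\beta=\frac12\ln(1+\sqrt2)$ and write $\mu$ for the unique Gibbs measure. Let $|x|$ be the maximum norm, $\Lambda_\ell=\{|x|\le\ell\}$, and $\partial\Lambda_\ell$ the set of outer neighbors of $\Lambda_\ell$. The Gibbs measure in $\Lambda_\ell$ with boundary spins $b$ is $\mu^b_\ell$. The letters $c,C$ denote positive constants.

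Each site carries independent rate-one Poisson processes of *up marks* and *down marks*. Each mark carries an independent uniform variable $U\in[0,1]$. Let $h_x$ be the sum of the spins next to $x$. An up mark sets $\sigma_x=+1$ if $U\le e^{2\beta h_x}$, and a down mark sets $\sigma_x=-1$ if $U\le e^{-2\beta h_x}$. The flip rate is then $\min(1,e^{-2\beta\sigma_xh_x})$, which is the thermodynamic limit of the dynamics in Ref. [2]. Every mark preserves the sitewise order of configurations. We write $P_t=e^{-tH}$ for the semigroup and $\mu_t$ for the law at time $t$ from the all-plus state.

Consider the dynamics in $\Lambda_\ell$ with frozen boundary spins. Let $\tau(\ell)$ be the first time at which the laws from any two initial states are within total variation $1/e$, for every boundary condition. The distance to equilibrium at time $t$ is at most $e^{-\lfloor t/\tau(\ell)\rfloor}$, and the spectral gap is at least $1/\tau(\ell)$. Define

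$$z=\max\Big\{2,\ \limsup_{\ell\to\infty}\frac{\ln\tau(\ell)}{\ln\ell}\Big\}.\tag{1}$$

This is finite by Ref. [5], and the convention $z\ge2$ agrees with Ref. [6]. When quoting numbers we identify (1) with the exponent measured in Ref. [7]. The proofs do not use this identification.

Influence reaches $x$ from distance $d$ in time $s$ only along a self-avoiding path of $n\ge d$ sites carrying marks at increasing times. The probability that such a path exists is at most

$$\sum_{n\ge d}\frac{(8s)^n}{n!}\le2\,(0.22)^d\qquad(d\ge100s).\tag{2}$$

This is the linear light cone.

Let $M(t)=\mu_t(\sigma_0)$. Order preservation and spin-flip symmetry give

$$|P_s\sigma_x|\le M(s)\quad\text{at every configuration.}\tag{3}$$

Let $e_x$ be the sum of the products $\sigma_x\sigma_{x'}$ over the two bonds leading right and up from $x$. The second moments are

$$C(t)=\sum_x{\rm Cov}\big(\sigma_0(t),\sigma_x(t)\big),\qquad V(t)=\sum_x{\rm Cov}\big(e_0(t),e_x(t)\big).$$

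The subscripts "ord" and "dis" denote the all-plus start and the start from independent fair spins. The sums converge absolutely by (2). The quantities fitted in Ref. [2] are

$$f_{\rm ordered}=\frac{C_{\rm ord}}{M^2},\qquad f_{\rm mixed}=\frac{C_{\rm dis}}{M^2},\qquad f_{\mathcal{EE}}=\frac{V_{\rm ord}}{4E(t)^2},$$

where $E(t)$ is the Potts energy per site.

We use three equilibrium facts.

**(S1)** For $L\ge4\ell\ge4$ there is $\Theta(\ell,L)\le1+C(\ell/L)^c$ such that the marginals on $\Lambda_\ell$ satisfy $\Theta^{-1}\mu\le\mu_L^\pm\le\Theta\mu$, and $\mu_L^b\le\Theta^2\mu$ for every $b$.

**(S2)** $c|x|^{-1/4}\le\mu(\sigma_0\sigma_x)\le C|x|^{-1/4}$ for $x\ne0$, and $\mu_L^+(\sigma_0)\le CL^{-1/8}$ [12,13].

**(S3)** The covariance under $\mu$ of two bond products at Euclidean distance $d$ is $(1+o(1))/(\pi^2d^2)$ [14]. For a bond at the origin, the expectations of its product under $\mu_L^b$ and $\mu$ differ by at most $C/L$, uniformly in $b$.

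The Appendix derives (S1) and the second part of (S3) from published results.

## III. Results and discussion

A quantity is *negligible* if it is $O(t^{-K})$ for every $K$. Fix $0<\eta<1/(10z)$, and for large $t$ put

$$L=\lfloor t^{1/z-\eta}\rfloor,\qquad r_t=\lceil10\,t^{1/z-2\eta}\rceil,\qquad s_*=t^{2/z-6\eta}.$$

By (1), $\tau(L)\le t^{1-\eta}$ for large $t$. Hence $\delta=e^{-\lfloor t/(2\tau(L))\rfloor}$ is negligible. Also $\Theta=\Theta(r_t,L)$ tends to $1$.

### A. Local equilibrium

**Lemma 1.** *Let $u\ge t/2$, and let $0\le g\le1$ depend only on the spins in a translate of $\Lambda_{r_t}$. Then*

$$\Theta^{-1}\mu(g)-\delta\le\mu_u(g)\le\Theta\mu(g)+\delta.\tag{4}$$

*Proof.* Let $\phi$ be the density of the marginal of $\mu_u$ on $\Lambda_{r_t}$ with respect to $\mu$. We first check that $\phi$ is increasing.

In a large finite box with plus boundary, reversibility shows that the full density at $\sigma$ is proportional to the probability of reaching the all-plus state from $\sigma$ at time $u$. This is increasing in $\sigma$. By the FKG inequality, so is its conditional expectation given the spins in $\Lambda_{r_t}$. The property passes to the infinite lattice by (2) and uniqueness of $\mu$.

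The process lies below the process in $\Lambda_L$ with plus boundary and all-plus start. The law of the latter is within $\delta$ of $\mu_L^+$. The event $A=\{\phi>\Theta\}$ is increasing, so (S1) gives

$$\mu\big((\phi-\Theta)_+\big)=\mu_u(A)-\Theta\mu(A)\le\mu_L^+(A)+\delta-\Theta\mu(A)\le\delta.$$

The event $A'=\{\phi<\Theta^{-1}\}$ is decreasing, so

$$\mu\big((\Theta^{-1}-\phi)_+\big)=\Theta^{-1}\mu(A')-\mu_u(A')\le\delta.$$

These two inequalities imply (4). ∎

The function $g$ need not be monotone. Thus any event in $\Lambda_{r_t}$ that is negligible in equilibrium is also negligible during the relaxation.

The same comparison with the plus box, together with (S2), gives $M(t)\le CL^{-1/8}+2\delta$. Since $\eta$ is arbitrary,

$$M(t)\le t^{-1/(8z)+o(1)}.\tag{5}$$

### B. Range of the correlations

Let $P^\ell_v$ be the semigroup in which only sites of $\Lambda_\ell$ are updated. It is self-adjoint on $L^2(\mu)$. Write $\nabla_yF$ for the value of $F$ with $\sigma_y=+1$ minus its value with $\sigma_y=-1$.

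**Lemma 2.** *For $s\ge1$, $0\le v\le s$ and $y\in\partial\Lambda_\ell$,*

$$\|\nabla_yP_v^\ell\sigma_0\|_{L^2(\mu)}\le C\big(e^{-c\ell^2/s}+4^{-\ell}\big).\tag{6}$$

*Proof.* Put $n=\lceil s\rceil$, $Q=P^\ell_{v/n}$ and $m=\ell/100$. Let $S_n$ be a simple random walk after $n$ steps, and let $T_k$ be the Chebyshev polynomials. Carne's identity [10] is

$$Q^n=\sum_k\Pr(S_n=k)\,T_{|k|}(Q).$$

Since $\|T_k(Q)\|\le1$, the terms with $|k|>m$ have total norm at most $2e^{-m^2/(2n)}$. The operator $\nabla_y$ is bounded on $L^2(\mu)$, because single-spin conditional probabilities are bounded below. This gives the first term in (6).

For $|k|\le m$, the absolute values of the coefficients of $T_{|k|}$ sum to at most $3^m$. Each power $Q^j$ with $j\le m$ is an evolution for time at most $\ell/100$. By (2), $|\nabla_yQ^j\sigma_0|\le4(0.22)^\ell$ everywhere. Since $3^{1/100}\times0.22<1/4$, these terms give the second term in (6). ∎

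Consider a time step $(t_0,t_0+s]$. Define $\tilde\sigma_x$ to be the spin at $x$ at the end of the step when all marks of that step outside $x+\Lambda_\ell$ are erased. It depends only on the marks of the step and the spins at time $t_0$ within distance $\ell+1$ of $x$.

**Lemma 3.** *Let $1\le s\le s_*$, $\ell=\lceil t^\eta\sqrt s\,\rceil$ and $t_0\ge t/2$. For the ordered start, and also for the stationary process, $\Pr(\tilde\sigma_x\ne\sigma_x(t_0+s))$ is negligible, uniformly in $x$, $s$ and $t_0$.*

*Proof.* Take $x=0$. Let $X(u)$ be the final spin at $0$ when all marks are used up to time $t_0+u$ and only marks in $\Lambda_\ell$ are used afterwards. Then $X(0)=\tilde\sigma_0$ and $X(s)=\sigma_0(t_0+s)$.

The value $X(u)$ can change only at a mark on a site $y\in\partial\Lambda_\ell$. A change requires that the two frozen evolutions started with $\sigma_y=+1$ and $\sigma_y=-1$ end with different spins at $0$. These evolutions are ordered. Given the current configuration, that event therefore has probability $\frac12\nabla_yP^\ell_{s-u}\sigma_0$. Marks arrive at rate two, so

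$$\Pr\big(\tilde\sigma_0\ne\sigma_0(t_0+s)\big)\le\int_0^s\sum_{y\in\partial\Lambda_\ell}\mu_{t_0+u}\big(\nabla_yP^\ell_{s-u}\sigma_0\big)\,du.\tag{7}$$

The function $\frac12\nabla_yP^\ell_{s-u}\sigma_0$ takes values in $[0,1]$ and depends only on $\Lambda_{\ell+1}\subset\Lambda_{r_t}$. Its mean under $\mu$ is negligible by Lemma 2, since $\ell^2/s\ge t^{2\eta}$ and $\ell\ge t^\eta$. By Lemma 1, its mean under $\mu_{t_0+u}$ is negligible too. For the stationary process, (7) holds with $\mu$ in place of $\mu_{t_0+u}$. ∎

**Theorem 1.** *Fix $\varepsilon>0$ and let*

$$\rho(s)=t^\varepsilon\big(\sqrt s+s\,t^{-1/z}\big).$$

*Take the ordered start, and let $1\le s\le t/2$ or $s=t$. Outside an event of negligible probability, uniformly in $s$, the spin $\sigma_x(t)$ equals a function of the spins at time $t-s$ and the marks in $(t-s,t]$ within distance $\rho(s)$ of $x$.*

*In particular, correlations at time $t$ are negligible beyond the distance $4t^{1-1/z+\varepsilon}$.*

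*Proof.* First let $s\le t/2$, and choose $\eta\le\varepsilon/5$. For $s\le s_*$, the claim is Lemma 3.

For $s>s_*$, divide $(t-s,t]$ into $n=\lceil s/s_*\rceil$ equal steps. In each step, apply the local rule $\tilde\sigma$ at every site. The resulting spin at $x$ depends only on data within distance

$$n(\ell+1)\le\frac{2s}{s_*}\,3t^\eta\sqrt{s_*}=6s\,t^{-1/z+4\eta}\le\rho(s).$$

This spin equals $\sigma_x(t)$ provided that, at every step and every site in this range, the local rule applied to the *true* process returns the true spin. There are polynomially many such conditions. Each fails with negligible probability by Lemma 3.

For $s=t$, apply the case just proved, with $\varepsilon/2$ in place of $\varepsilon$, to the intervals $(t_i/2,t_i]$. Here $t_i=2^{-i}t\ge t^{1/4}$. Errors negligible in $t_i$ are negligible in $t$, so a union bound applies again. Since $z\ge2$, the ranges add up to at most

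$$2\sum_it_i^{1-1/z+\varepsilon/2}\le Ct^{1-1/z+\varepsilon/2}.$$

The remaining initial interval has length below $t^{1/4}$. By (2), it adds a range $O(t^{1/4})$.

Finally, the initial state is deterministic and marks in disjoint regions are independent. Since $2\rho(t)\le4t^{1-1/z+\varepsilon}$, the statement on correlations follows. ∎

### C. Second moment of the order parameter

**Theorem 2.**

*(a) Both $C_{\rm ord}(t)$ and $C_{\rm dis}(t)$ are at least $t^{7/(4z)-o(1)}$. Both $f_{\rm ordered}(t)$ and $f_{\rm mixed}(t)$ are at least $t^{2/z-o(1)}$.*

*(b) For the ordered start,*

$$C_{\rm ord}(t)\le t^{2-9/(4z)+o(1)},\qquad\liminf_{t\to\infty}\frac{\ln f_{\rm ordered}(t)}{\ln t}\le2-\frac2z.$$

*Consequently, whenever the growth exponents $2/z_{\rm ordered}$ and $2/z_{\rm mixed}$ of the two normalized moments exist,*

$$\frac z{z-1}\le z_{\rm ordered}\le z,\qquad z_{\rm mixed}\le z.\tag{8}$$

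*Proof of (a).* Let $S=\sum_{x\in\Lambda_{r_t}}\sigma_x$ and $a^2=\mu(S^2)/2$. By (S2), $a^2\ge c\,r_t^{15/4}$. The Lebowitz inequality [15] gives $\mu(S^4)\le3\mu(S^2)^2$. The Paley–Zygmund inequality and symmetry then give $\mu(S\ge a)\ge1/24$.

From any start, the process lies above the process in $\Lambda_L$ with minus boundary and all-minus start. Hence, for large $t$,

$$\Pr(S(t)\ge a)\ge\frac1{24\Theta}-\delta\ge\frac1{50}.$$

The same bound holds for $S(t)\le-a$, so ${\rm Var}\,S(t)\ge ca^2$.

Harris's theorem [16] states that order-preserving single-spin dynamics preserve positive association. All spin covariances are therefore nonnegative for both starts. By translation invariance,

$$C(t)\ge\frac{{\rm Var}\,S(t)}{|\Lambda_{r_t}|}\ge c\,r_t^{7/4}.$$

Let $\eta\to0$. Dividing by $M(t)^2$ and using (5) gives the bounds on $f$.

*Proof of (b).* Take $s$ as in Theorem 1 and $|x|>2\rho(s)$. The local approximations to $\sigma_0(t)$ and $\sigma_x(t)$ are independent given the configuration at time $t-s$. Thus, up to a negligible error,

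$${\rm Cov}\big(\sigma_0(t),\sigma_x(t)\big)={\rm Cov}_{\mu_{t-s}}(P_s\sigma_0,P_s\sigma_x)\le M(s)^2,\tag{9}$$

where the last step uses (3). For $s=t$ the middle expression vanishes. Sites with $|x|\ge300t$ contribute a negligible total by (2).

Let $s_j=2^{-j}t$, and let $J$ satisfy $1\le s_J<2$. Apply (9) with $s=s_j$ on the shell $2\rho(s_j)<|x|\le2\rho(s_{j-1})$. Bound the covariance by one when $|x|\le2\rho(s_J)$. This gives

$$C_{\rm ord}(t)\le Ct^{2\varepsilon}\Big[1+\sum_{j=1}^J\big(s_j+s_j^2t^{-2/z}\big)M(s_j)^2\Big].\tag{10}$$

Inserting (5) and using $t\le t^{2-2/z}$ proves the bound on $C_{\rm ord}$.

For the normalized moment we need a crude lower bound on $M$. Start the process from $\mu$ and take $|x|=\lceil300t\rceil$. By (2) and (3),

$$\mu(\sigma_0\sigma_x)=\mu(P_t\sigma_0\,P_t\sigma_x)+O(e^{-ct})\le M(t)^2+O(e^{-ct}).$$

So $M(t)\ge ct^{-1/8}$ by (S2), and $t^{1/3}M(t)\to\infty$.

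There are therefore arbitrarily large $t$ such that $s^{1/3}M(s)\le t^{1/3}M(t)$ for all $1\le s\le t$. At these times,

$$sM(s)^2\le tM(t)^2,\qquad s^2M(s)^2\le t^2M(t)^2,\qquad1\le tM(t)^2.$$

Equation (10) now gives $f_{\rm ordered}(t)\le Ct^{2-2/z+2\varepsilon}\ln t$ at these times. Let $\varepsilon\to0$. ∎

The bound on $z_{\rm ordered}$ can be written as

$$\Big|\frac2{z_{\rm ordered}}-1\Big|\le1-\frac2z.$$

For $z=2.1667$, the growth exponent of $f_{\rm ordered}$ thus lies between $0.923$ and $1.077$. The value measured in Ref. [2] is $0.928$.

### D. Second moment of the energy

**Theorem 3.**

$$\liminf_{t\to\infty}\frac{V_{\rm ord}(t)}{\ln t}\ge\frac{16}{\pi z^2},\qquad\liminf_{t\to\infty}\frac{V_{\rm dis}(t)}{\ln t}\ge\frac1{6\pi z^2}.$$

The energy is not monotone, so its covariances need not be positive. We instead bound the variance generated by the most recent marks. For a translation-invariant law $\nu$, define

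$$D_s(\nu)=\sum_x\mathbb E_\nu\,{\rm Cov}\big(e_0(s),e_x(s)\,\big|\,\sigma(0)\big).$$

If $\nu$ is the law at time $t-s$, then

$$V(t)=D_s(\nu)+\sum_x{\rm Cov}_\nu(P_se_0,P_se_x)\ge D_s(\nu).\tag{11}$$

The discarded sum is nonnegative because it is a limit of variances per site.

**Lemma 4.** *In equilibrium, $\displaystyle\liminf_{s\to\infty}D_s(\mu)/\ln s\ge8/(\pi z)$.*

*Proof.* Norms and inner products refer to $L^2(\mu)$. Let $r=\lfloor s^{1/z-\eta}\rfloor$, so that $\tau(r)/s\to0$. Fix $0<\kappa<1$.

Place translates $B$ of $\Lambda_r$ on a grid of period $2r+2$, so that no two touch. Let $B'$ be the concentric box of radius $\lfloor(1-\kappa)r\rfloor$. Let $F_B$ be the sum of the bond products touching $B$, and put

$$F'_B=\sum_{x\in B'}e_x,\qquad X_B=\mu(F'_B\mid\sigma_{B^c}),\qquad G_B=F'_B-X_B.$$

Summing the covariance asymptotics in (S3) gives ${\rm Var}\,F_B\le Cr^2\ln r$. It also shows that both ${\rm Var}\,F'_B$ and ${\rm Cov}(F_B,F'_B)$ equal $(8/\pi+o(1))|B'|\ln r$.

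The boundary estimate in (S3) gives $|X_B-\mu(X_B)|\le C_\kappa r$. Therefore $|{\rm Cov}(F_B,X_B)|\le C_\kappa r^2\sqrt{\ln r}$, and

$$\langle F_B,G_B\rangle=\Big(\frac8\pi+o(1)\Big)|B'|\ln r,\qquad\|G_B\|^2\le\Big(\frac8\pi+o(1)\Big)|B'|\ln r.\tag{12}$$

Let $F=\sum_{x\in\Lambda_n}e_x$ and $G=\sum_BG_B$, where the sum runs over blocks inside $\Lambda_{n-1}$. Each $G_B$ is orthogonal to all functions of the spins outside $B$. Hence the $G_B$ are mutually orthogonal, and $\langle F,G_B\rangle=\langle F_B,G_B\rangle$.

Apply the spectral gap bound in each block, conditionally on its exterior. Two uses of the Cauchy–Schwarz inequality give, for every $w$ of finite Dirichlet form,

$$|\langle G,w\rangle|\le\|G\|\sqrt{\tau(r)\,\langle w,Hw\rangle}.$$

Take $w=(1+sH)^{-1}F$ and split $F=(F-w)+w$. Then

$$\langle F,G\rangle^2\le\|G\|^2\Big(1+\frac{\tau(r)}s\Big)\Big(\|F-w\|^2+s\langle w,Hw\rangle\Big).$$

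The last factor equals $\langle F,sH(1+sH)^{-1}F\rangle$. It is at most $\langle F,(1-P_{2s})F\rangle$, because $u/(1+u)\le1-e^{-2u}$ for $u\ge0$.

The quantity $\langle F,(1-P_{2s})F\rangle$ is the mean variance of $F(s)$ given $\sigma(0)$. Divided by $|\Lambda_n|$, it tends to $D_s(\mu)$ as $n\to\infty$. Thus

$$D_s(\mu)\ge\frac{\langle F_B,G_B\rangle^2}{(2r+2)^2\,\|G_B\|^2\,(1+\tau(r)/s)}\ge\Big(\frac8\pi-o(1)\Big)(1-\kappa)^2\ln r.$$

Let $\kappa$ and $\eta$ tend to zero. ∎

*Proof of Theorem 3.* For the ordered start, take $s=s_*$ and $\ell$ as in Lemma 3. Let $\tilde e_x$ be $e_x$ evaluated on the approximations $\tilde\sigma$. By Lemma 3 and (2), replacing $e_x$ by $\tilde e_x$ changes $D_s(\mu_{t-s})$ and $D_s(\mu)$ by negligible amounts.

Given the configuration $\sigma$ at the start of the step, reveal the marks site by site in lexicographic order. Let $\Delta_y$ be the martingale difference at site $y$. Orthogonality of these differences and translation invariance give

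$$\sum_x\mathbb E_\nu\,{\rm Cov}(\tilde e_0,\tilde e_x\mid\sigma)=\sum_{x,y}\mathbb E_\nu[\Delta_y\tilde e_0\,\Delta_y\tilde e_x]=\nu(K),$$

where

$$K(\sigma)=\mathbb E\Big[\Big(\sum_x\Delta_0\tilde e_x\Big)^2\,\Big|\,\sigma\Big].$$

Only sites with $|x|\le\ell+2$ contribute to $K$. Thus $0\le K\le C\ell^4$, and $K$ depends only on $\Lambda_{2\ell+4}\subset\Lambda_{r_t}$.

Lemma 1 applies to $K/(C\ell^4)$. With (11) it gives, up to a negligible error,

$$V_{\rm ord}(t)\ge\Theta^{-1}D_{s_*}(\mu).$$

Now use Lemma 4 and $\ln s_*=(2/z-6\eta)\ln t$, and let $\eta\to0$.

For the disordered start, take $s=t^\gamma$ with $0<\gamma<1/(48z)$, and $\ell=\lceil100s\rceil$. The replacement by $\tilde e_x$ is now justified by (2) alone.

Run the process and a stationary copy with the same marks. Both lie between the all-plus and all-minus processes, which differ at a given site at time $t-s$ with probability $M(t-s)$. The two means of $K$ therefore differ by at most $C\ell^6M(t-s)$. This tends to zero by (5). Apply (11) and Lemma 4, and let $\gamma\to1/(48z)$. ∎

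By Lemma 1, $E(t)$ tends to $E_c=-(1+1/\sqrt2)$. In the normalization of Ref. [2], Theorem 3 reads

$$\liminf_{t\to\infty}\frac{f_{\mathcal{EE}}(t)}{\ln t}\ge\frac4{\pi z^2E_c^2}\approx0.093.\tag{13}$$

No law $(\ln t)^\phi$ with $\phi<1$ can therefore hold asymptotically. Scaling predicts the coefficient $2/(\pi zE_c^2)\approx0.101$, obtained by cutting off the equilibrium energy correlations at distance $t^{1/z}$.

## IV. Summary and concluding remarks

For the Ising case of Ref. [2], we have proved a sub-ballistic range of correlations after an ordered start, the bounds (8) on the two second-moment estimators, and the logarithmic lower bound (13). The asymptotic values of both estimators are lower bounds on the exponent (1). The apparent power $0.80$ in the energy fluctuation can only be a finite-time effect.

These results stop short of a full justification of the method. They give no new numerical value of $z$, and they do not prove $z_{\rm ordered}=z_{\rm mixed}=z$. The bound on $z_{\rm mixed}$ is one-sided, because the disordered start does not have an increasing density. We have no matching logarithmic upper bound on the energy variance. The proofs also do not cover $q=3$, where the dynamics is not monotone.

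The gap between the range $t^{1-1/z}$ and the expected range $t^{1/z}$ comes from Lemma 2. If the left side of (6) were known to be smaller than every power of $\ell$ for times up to $\ell^{z-\varepsilon}$, for each $\varepsilon>0$, the proof of Theorem 1 would give the range $t^{1/z+o(1)}$. For the ordered start, the remaining problem is thus an equilibrium estimate.

## Appendix: Equilibrium estimates

*Proof of (S1).* Mixing estimates of this kind are standard consequences of crossing bounds; see Ref. [17]. Let $Z(b,\zeta)$ be the partition function of the annulus $\Lambda_L\setminus\Lambda_\ell$, with outer spins $b$ and inner spins $\zeta$.

By the FKG inequality, $Z(+,\zeta)/Z(b,\zeta)$ increases with $\zeta$, and $Z(b,-)/Z(b,+)$ decreases with $b$. The ratio of the maximum to the minimum of $\mu_L^+(\zeta)/\mu_L^b(\zeta)$ is therefore at most

$$\Theta:=\frac{Z(+,+)Z(-,-)}{Z(+,-)Z(-,+)}=\Big(\frac{Z(+,+)}{Z(+,-)}\Big)^2.$$

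Both measures are normalized, so their ratio lies in $[\Theta^{-1},\Theta]$. The measure $\mu$ is a mixture of the $\mu_L^b$. With spin-flip symmetry, this gives all the comparisons in (S1).

In the random-cluster representation, $Z(+,-)/Z(+,+)$ is the probability that no open path crosses the annulus, with all boundary sites wired together. The crossing bounds of Ref. [12] hold uniformly in the boundary condition. They imply that each dyadic sub-annulus contains a dual circuit with conditional probability at least $c$. The crossing probability is thus at most $(1-c)^{\lfloor\log_2(L/\ell)\rfloor}$, and $\Theta\le1+C(\ell/L)^c$.

*Proof of the boundary estimate in (S3).* For a bond $\{0,x\}$, put $Y_\ell(b)=\mu_\ell^b(\sigma_0\sigma_x)-\mu(\sigma_0\sigma_x)$. Ginibre's inequality [18] gives $Y_\ell(b)\le Y_\ell(+)$. Hongler and Smirnov [19] proved that $\ell Y_\ell(+)$ converges to a finite constant.

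Since $Y_\ell$ has mean zero under $\mu$, it follows that $\mu(|Y_\ell|)\le C/\ell$. For large $L$, take $\ell=\lfloor L/4\rfloor-1$. The Markov property and (S1) then give

$$|Y_L(b)|=|\mu_L^b(Y_\ell)|\le\Theta(\ell+1,L)^2\,\mu(|Y_\ell|)\le C/L.$$
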